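\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{st}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defin}{Definition}
\newtheorem{exam}{Example}
\newtheorem{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\supp}{\operatorname{supp}}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent{\it #1:}\ }{\hfill$\Box$\par\medskip}

\begin{document}

\title{\bf Van Est isomorphisms for non-Hausdorff groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The first section introduces the limit fibers of a Lie groupoid whose space of arrows need not be Hausdorff. They are quotients of the source fibers by groups of arrows that smooth functions cannot tell from the units.\\
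The second section proves that, when these groups are discrete, the limit fibers control the cohomology of globally smooth foliated forms.\\
The third section extends Crainic's Van Est theorem to this setting, with the same cochains and the same range of degrees. It also gives a converse, and hence a necessary and sufficient condition.\\
The last section shows that contractible source fibers are not enough, and that the condition depends on the smooth structure of the groupoid and not just on its topology.
\end{abstract}

\tableofcontents

\section*{Introduction}

Let $G$ be a Lie groupoid with Lie algebroid $\g$, and let $E$ be a representation of $G$. Crainic \cite[Theorem 3]{Cr} proved that a proper $G$-space with homologically $n$-connected moment fibers computes the differentiable cohomology of $G$ up to degree $n$. Letting $G$ act on itself, he deduced that the Van Est map of Weinstein and Xu \cite{WX},
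\begin{equation}\label{VE}
\Phi: H^*_d(G;E)\longrightarrow H^*(\g;E),
\end{equation}
is bijective in degrees $\le n$ and injective in degree $n+1$ when the source fibers are homologically $n$-connected \cite[Theorem 4]{Cr}.

Both theorems assume that $G$ is Hausdorff. This excludes many monodromy and holonomy groupoids, and many source simply connected integrations \cite{DL,dHL}. Smooth cochains and the map (\ref{VE}) still make sense for such groupoids, but there are no partitions of unity on the space of arrows. Our aim is to find the form that the theorem takes for them. Here is an outline of the results.

\medskip
{\it Limit fibers:} Let $N_x$ be the group of arrows at $x$ on which every smooth function takes the same value as on the unit. These groups are all discrete exactly when the Van Est map is onto at the level of $1$-cochains. This is automatic for Hausdorff groupoids, for groupoids integrating a foliation, and for coverings of Hausdorff groupoids. In the discrete case we single out certain {\it limit subgroups} $H\subset N_x$, and we call the quotients of the fibers by them {\it limit fibers} (Definition \ref{deflimit}). For a Hausdorff groupoid the limit fibers are the ordinary fibers.

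\medskip
{\it Van Est isomorphisms:} If the $N_x$ are discrete and the limit fibers are homologically $n$-connected, then (\ref{VE}) is bijective in degrees $\le n$ and injective in degree $n+1$ (Theorem \ref{algebroid}). The theorem for proper actions extends in the same way, provided the $N_x$ act freely (Theorem \ref{general}). These statements contain the two theorems of \cite{Cr}. They show, for instance, that the original connectivity hypothesis suffices whenever the $N_x$ are locally finite (Corollary \ref{locfin}).

\medskip
{\it A converse:} The new hypothesis is necessary once the regular representation is allowed as coefficients. For an arbitrary source connected Lie groupoid, the Van Est map is onto on $1$-cochains and bijective in cohomology, in all degrees and for all coefficients, if and only if the $N_x$ are discrete and all limit fibers are acyclic (Corollary \ref{iff}). In a finite range the converse loses one degree, as it must already for Hausdorff groupoids. We do not know whether bijectivity in cohomology alone forces the $N_x$ to be discrete.

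\medskip
{\it Examples:} For monodromy groupoids with contractible source fibers, $\Phi$ can fail to be surjective in any given degree $\ge2$, and can fail to be injective in any given degree $\ge 3$. We also construct two Lie groupoids, isomorphic as topological groupoids, such that the Van Est isomorphism for the regular representation holds up to degree $3$ for exactly one of them.

\medskip
{\it Relation with earlier work:} The double complex and the averaging argument are those of \cite{Cr}; see also \cite{LM}. The theorem has been extended to higher groupoids \cite{CdH} and to sheaf cohomology of the nerve \cite{La1,La2}. On a non-Hausdorff nerve a sheaf cohomology class need not be represented by a cochain, so the latter results address a different question.

The main step here is a Poincar\'e lemma with parameters. Its Hausdorff version goes back to Buchdahl \cite{Bu}. Meinrenken \cite{Me} recently gave a direct proof, and noted that the statement can fail over a non-Hausdorff base. We follow the exhaustion scheme of these two papers, but both of its ingredients have to be replaced. Local primitives are built by summing over dyadic scales, in the manner of Whitney's extension theorem \cite{Wh}, and cut-off functions give way to Whitney's spectral theorem \cite{Ma}. The limit subgroups are a quantitative variant of the units of the Hausdorff cover of Tu and Timmermann \cite{Tu,Ti}. The role of vanishing cycles in integration problems is well known; see \cite{ACH}.

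\section{Smooth functions on non-Hausdorff groupoids}

\subsection{Conventions and proper actions}

We use the notation of \cite{Cr}. Thus $G$ is a Lie groupoid over $M$, with source $\alpha$, target $\beta$ and spaces of composable strings $G^{(p)}$. All manifolds are second countable. The base $M$ and the $\alpha$-fibers are Hausdorff, but the space of arrows need not be. Compact sets are not required to be closed or Hausdorff.

Cochains and forms are smooth sections in the usual sense. They carry the Fr\'echet topology of uniform convergence of all derivatives on compact subsets of charts. A manifold is {\it homologically $n$-connected} if it is connected and its real cohomology vanishes in degrees $1,\dots,n$.

A {\it $G$-space} is a manifold $P$, possibly non-Hausdorff, with a right action whose moment map $\pi:P\to M$ is a surjective submersion with Hausdorff fibers $P_x$. We write $\F(\pi)$ for the foliation by these fibers. We call $P$ {\it proper} if
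\[ \Theta:P\times_MG\longrightarrow P\times P,\qquad (z,g)\mapsto(z,zg)\]
is closed, has compact fibers, and is separated (distinct points of a fiber have disjoint neighborhoods). For Hausdorff $G$ and $P$ this is the usual notion. The $G$-space $P=G$, with $\pi=\alpha$, is always proper, because $\Theta$ is then a closed embedding. We use three standard consequences of the definition (see \cite[I, \S10]{Bou} and \cite{Tu}).
\begin{itemize}
\item[(P1)] If $V,V'\subset P$ are charts, then $\Theta^{-1}(V\times V')$ is Hausdorff and proper over $V\times V'$.
\item[(P2)] If $z_k\to z$ and $z_kg_k\to z'$, then a subsequence of $(g_k)$ converges to some $g$ with $zg=z'$.
\item[(P3)] The orbit space $P/G$ is locally compact and Hausdorff.
\end{itemize}

\begin{prop}\label{average}
If $P$ is proper, then $\F(\pi)$ has a smooth metric, and the action groupoid $P\rtimes G$ has no differentiable cohomology in positive degrees, with coefficients in any representation.
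\end{prop}

\begin{pf}
A positive density on $\g$ gives a smooth left invariant system of measures $\lambda^x$ on the $\beta$-fibers. By (P3) we can choose charts $V_i\subset P$ and functions $0\le\chi_i\in C_c^\infty(V_i)$ such that the images of the sets $\{\chi_i>0\}$ cover $P/G$, while the images of the supports form a locally finite family.

Extended by zero, $\chi_i$ may be discontinuous on $P$. Nevertheless $\int\chi_i(za)s(z,a)\,d\lambda^{\pi(z)}(a)$ is smooth in $z$, and in any further parameters, whenever $s$ is smooth. Indeed, for $z$ in a chart, (P1) shows that this is a properly supported fiber integral on a Hausdorff manifold. Dividing the $\chi_i$ by a positive invariant function, we may assume that $\sum_i\int\chi_i(za)\,d\lambda(a)=1$.

Averaging metrics chosen on the $V_i$ gives a metric on $\F(\pi)$. The operator
\[ (\kappa c)(z;g_1,\dots,g_p)=\sum_i\int\chi_i(za)\;a\cdot c(za;a^{-1},g_1,\dots,g_p)\,d\lambda^{\pi(z)}(a)\]
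preserves smoothness. It is a contraction in positive degrees by the left invariance of $\lambda$, exactly as in \cite[Proposition 1]{Cr}.
\end{pf}

\subsection{The null groups}

Consider the closed set
\[ N=\{h\in G:\ f(h)=f(1_{\alpha(h)})\ \text{ for all } f\in C^\infty(G)\}.\]
Functions pulled back along $\beta$ show that $\alpha=\beta$ on $N$. We call $N_x=N\cap\alpha^{-1}(x)$ the {\it null group} at $x$. It contains all limits of sequences of units converging to $1_x$. If $G$ is Hausdorff, $N$ consists of the units.

\begin{lem}\label{null}
(i) Smooth functions on a $G$-space are $N$-invariant. Each $N_x$ is a closed subgroup of the isotropy group at $x$. Two points of $\beta^{-1}(x)$ are separated by $C^\infty(G)$ exactly when they lie in different cosets $N_xa$.

(ii) All $N_x$ are discrete if and only if the Van Est map $C^1_d(G)\to C^1(\g)$ is onto.
\end{lem}

\begin{pf}
Let $f\in C^\infty(P)$ and $z\in P_x$. Choose a local section $\sigma$ of $\pi$ through $z$ and a bump function $\psi$ at $x$. Then $g\mapsto\psi(\beta(g))f(\sigma(\beta(g))g)$ is smooth on $G$, and equals $f(zg)$ on $\beta^{-1}(x)$. Hence $f(zh)=f(z)$ for $h\in N_x$.

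Take $P=G$ and use inversion. We see that left and right translates of smooth functions, defined at first on a single fiber, extend smoothly to $G$. The rest of (i) follows.

The map in (ii) differentiates a function along the $\alpha$-fibers at the units, and it is $C^\infty(M)$-linear. So it is onto exactly when these differentials span each $\g_x^*$. If they do, $1_x$ is isolated in $N_x$. Conversely, let $v\in\g_x$ be killed by all of them. Functions of $\beta$ show that $v$ lies in the isotropy Lie algebra. Left translates then show that $t\mapsto f(\exp tv)$ is constant for every $f$. Thus $\exp tv\in N_x$, and $v=0$ if $N_x$ is discrete.
\end{pf}

In particular the null groups are discrete if the anchor is injective, or if $G$ has a morphism to a Hausdorff Lie groupoid that is injective on Lie algebroids. They are not always discrete. In the bundle of groups $(\R\times\R)/\{(t,k(2+\sin\frac1t)):t>0,\ k\in\Z\}$ over $\R$, one has $N_0=\R$.

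\medskip\noindent{\bf Assumption for the rest of Sections 1 and 2:} The null groups are discrete, and $P$ is a proper $G$-space on which they act freely.

\medskip
By (P2), the countable group $N_x$ then acts on $P_x$ as the group of a covering.

\begin{lem}\label{enough}
The differentials of smooth functions on $P$ span the cotangent spaces of the fibers $P_x$.
\end{lem}

\begin{pf}
Let $0\ne v\in T_zP_x$. Choose a chart $V$ with $V\cap zN_x=\{z\}$, and $\chi\in C_c^\infty(V)$ with $d\chi(v)\neq0$. For $F\in C^\infty(G)$, the function $f_F(z')=\int\chi(z'a)F(a)\,d\lambda(a)$ is smooth on $P$, as in Proposition \ref{average}. We have $df_F(v)=\int kF\,d\lambda^x$, where $k(a)=d\chi(va)$ has compact support in $\beta^{-1}(x)$.

Suppose that this vanishes for all $F$. By Lemma \ref{null}(i) and the Stone--Weierstrass theorem on $N_x\backslash\beta^{-1}(x)$, the function $a\mapsto\sum_{h\in N_x}k(ha)$ is zero. But its value at $1_x$ is $d\chi(v)\ne0$.
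\end{pf}

\subsection{Limit fibers}

Fix $x\in M$ and coordinates around it. For $h\in N_x$, choose a compact neighborhood $O_h$ of $h$ in a chart of $G$, with $O_h\cap N_x=\{h\}$. Put
\[ Z_h=\alpha(O_h\cap N),\qquad \delta_h(y)=\operatorname{dist}(y,Z_h).\]
Thus $Z_h$ is a closed set containing $x$, consisting of the points over which $h$ continues as a null arrow. Its germ at $x$ does not depend on $O_h$.

\begin{defin}\label{deflimit}
A subset $T\subset N_x$ is a {\em cluster} if there are points $y_k\to x$ and positive numbers $r_k\to0$ such that
\[ \delta_h(y_k)=O(r_k^m)\ \text{ for all }m\quad(h\in T),\qquad\quad \delta_h(y_k)\ge r_k\ \text{ for large }k\quad(h\notin T).\]
A {\em limit subgroup} is a subgroup $H\subset N_x$ generated by a cluster. The manifolds $P_x/H$, for all $x$ and all limit subgroups $H\subset N_x$, are the {\em limit fibers} of $P$. The limit fibers of $G$ are those of $P=G$.
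\end{defin}

Replacing $r_k$ by $r_k^2$ shows that the coordinates play no role. Taking $y_k=x$ shows that $N_x$ itself is a cluster.

\begin{lem}\label{clusters}
(i) The clusters at $x$ form a closed, hence compact, subset of $\{0,1\}^{N_x}$.

(ii) For each finite $S\subset N_x$ there is an integer $m\geq1$ with the following property. For all $y$ close enough to $x$ and all small enough $r>0$, there is a cluster $T$ such that, for $h\in S$,
\[ \delta_h(y)\le r^m\ \Longrightarrow\ h\in T\ \Longrightarrow\ \delta_h(y)\le r .\]
\end{lem}

\begin{pf}
Enumerate $N_x$ as $h_1,h_2,\dots$.

(i) Suppose that for each $j$ there is a cluster $T_j$ agreeing with $T$ on $h_1,\dots,h_j$. From the sequence defining $T_j$ pick a term $(y_j,r_j)$ with $|y_j-x|,r_j<1/j$, so far out that for $i\le j$ we have $\delta_{h_i}(y_j)\le r_j^j$ if $h_i\in T$, and $\delta_{h_i}(y_j)\ge r_j$ otherwise. The new sequence shows that $T$ is a cluster.

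(ii) Otherwise there are $y_k\to x$ and $r_k\to0$ for which no cluster works with $m=k$. Pass to a subsequence along which each ratio $\log\delta_h(y_k)/\log r_k$ converges in $[0,\infty]$, and let $T$ be the set of $h$ with infinite limit.

Choose $m_k\to\infty$ so slowly that each $h\in T$ satisfies $\delta_h(y_k)\le r_k^{m_k^2}$ for large $k$. Then $(y_k,r_k^{m_k})$ shows that $T$ is a cluster. For large $k$ we have $\delta_h(y_k)\le r_k$ on $S\cap T$ and $\delta_h(y_k)>r_k^k$ on $S\setminus T$, a contradiction.
\end{pf}

\subsection{Local models}

Fix $p\ge0$ and put $X=P\times_MG^{(p)}$. Let $\F(p)$ be the foliation by the fibers of $X\to G^{(p)}$. A ``form'' on $X$ will mean a foliated form for $\F(p)$, and $d$ will be the foliated differential.

The map $(z,g_1,\dots,g_p)\mapsto(z,g_1^{-1},(g_1g_2)^{-1},\dots)$ identifies $X$ with the fibered product over $M$ of $P$ and $p$ copies of the $G$-space $G$. Each factor satisfies our assumption. We again write $\pi$ for the projection $X\to M$. The group $\bN_x=N_x^{p+1}$ acts on the fiber $X_x$, and we put $Z_h=\bigcap_iZ_{h_i}$ for $h=(h_0,\dots,h_p)\in\bN_x$. Smooth functions on $X$ are $\bN$-invariant: apply Lemma \ref{null}(i) to one factor at a time, using local sections of the others.

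This invariance holds to infinite order. Let $z\in X_y$ and $\nu\in\bN_y$. By Lemma \ref{enough} there are coordinates at $z$ consisting of coordinates on $M$ and of global functions $F_1,\dots,F_r$, each coming from one factor. The function $J=|dF_1\wedge\dots\wedge dF_r|^2$, computed with a metric along the fibers of $\pi$, is globally smooth. Hence $J(z\nu)=J(z)\neq0$, and the same functions are coordinates at $z\nu$. Let $\theta:(X,z)\to(X,z\nu)$ be the germ preserving them. Then
\begin{equation}\label{flat}
\theta^*\omega-\omega\ \text{ is flat at } z
\end{equation}
for every global function or form $\omega$. Indeed, each partial derivative of a coefficient of $\omega$ is smooth where these coordinates are valid. After multiplication by cut-off functions of $J$ and of $\pi$ it becomes a global smooth function, so it has equal values at $z$ and $z\nu$.

It follows that every germ $(X,z)\to(X,z\nu)$ preserving some coordinate system made of global functions has the same infinite jet as $\theta$.

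For $O\subset X$ open, let $\E^*(O)$ be the complex of forms on $O$ satisfying (\ref{flat}) whenever $z,z\nu\in O$. It is a complex of Fr\'echet $C^\infty(M)$-modules, and $\E^*(X)=C^*(\F(p))$ consists of all global forms.

\begin{lem}\label{model}
Let $W\subset X_x$ be open and relatively compact. For small neighborhoods $U$ of $x$ there is a local diffeomorphism $\phi:U\times W\to X$ over $U$, defined factor by factor and with $\phi(x,w)=w$, such that:

(i) $\phi(y,w')\in\phi(y,w)\bN_y$ if and only if $w'=wh$ for some $h\in\bN_x$ with $y\in Z_h$;

(ii) $\phi^*$ identifies $\E^*(\phi(U\times W))$ with the forms $\omega$ on $U\times W$ such that
\begin{equation}\label{star}
h^*\omega-\omega\ \text{ is flat along }\ (Z_h\cap U)\times(W\cap Wh^{-1})\quad\text{for all }h\in\bN_x.
\end{equation}
\end{lem}

Only finitely many $h$ are involved. If $C\subset X$ is compact and $C\cap X_x\subset W$, then $C\cap\pi^{-1}(U)\subset\phi(U\times W)$ for small $U$, because the part of $C$ outside this image projects to a compact set missing $x$.

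\begin{pf}
It suffices to treat one factor $P$. By Lemma \ref{enough} there is a smooth $F:P\to\R^l$ whose restriction to $P_x$ is an immersion near $\overline W$. Let $\Pi_w$ be the orthogonal projection onto $dF(T_wP_x)$. By the implicit function theorem, the equation
\begin{equation}\label{normal}
\Pi_w(F(z)-F(w))=0,\qquad z\in P_y,
\end{equation}
has a unique solution $z=\phi(y,w)$ near each point $(y,w,z)=(x,w_0,w_0)$ with $w_0\in\overline W$. By uniqueness and compactness these solutions patch near $\{x\}\times\overline W$, and $\phi$ is a local diffeomorphism there.

Let $y_k\to x$, $w_k\to w$ and $N_{y_k}\ni\nu_k\to h$, with $w,wh\in\overline W$. Since $F$ is $N$-invariant, both $\phi(y_k,w_k)\nu_k$ and $\phi(y_k,w_kh)$ solve (\ref{normal}) for $w_kh$. Both converge to $wh$, so they are equal for large $k$. This proves the ``if'' part of (i) for small $U$.

Conversely, let $\phi(y_k,w_k')=\phi(y_k,w_k)\nu_k$, with $y_k\to x$, $w_k\to w$ and $w_k'\to w'$. By (P2) we may assume that $\nu_k\to h\in N_x$ with $wh=w'$. For large $k$ we then have $y_k\in Z_h$ and $\phi(y_k,w_k')=\phi(y_k,w_kh)$. Local injectivity gives $w_k'=w_kh$. This proves the ``only if'' part for small $U$.

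For (ii), let $y\in Z_h$, and consider the germ $\phi(y',w')\mapsto\phi(y',w'h)$ at $\phi(y,w)$. It preserves $y'$ and $F(w')$. By (\ref{normal}), $F(w')$ is the normal projection of $F(\phi(y',w'))$ onto the common image of $F$ near $w$ and near $wh$. For small $U$ it is therefore given by the same smooth function of $F$ near both points. So the germ preserves a coordinate system made of global functions, and has the jet of $\theta$. Thus (\ref{flat}) and (\ref{star}) correspond.

Finally, a form satisfying (\ref{star}) descends to $\phi(U\times W)$. Indeed, by (i) two points with the same image are related by such a germ, and its jet is then that of the identity.
\end{pf}

\section{Foliated cohomology and limit fibers}

This section proves the following two results, under the assumption made above. Foliated cohomology is always computed with global smooth forms.

\begin{st}\label{poincare}
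Suppose that the fibers of $P$ are connected and its limit fibers are homologically $n$-connected. Then, for every $p\ge0$,
\[ H^0(\F(p))=C^\infty(G^{(p)}),\qquad H^q(\F(p))=0\quad(1\le q\le n).\]
\end{st}

\begin{st}\label{converse}
Let $q\ge1$. If $H^q(\F(\pi))=H^{q+1}(\F(\pi))=0$, then the cohomology of every limit fiber of $P$ vanishes in degree $q$.
\end{st}

\subsection{Approximation}

We need Whitney's spectral theorem \cite[Chapter II, \S1]{Ma}. It says that, for $D\subset\R^l$ open, the closure of a submodule of $C^\infty(D)^k$ consists of the elements whose Taylor series at each point is the Taylor series of some element of the submodule.

\begin{lem}\label{dense}
For every open $O\subset X$, the restrictions of global forms are dense in $\E^q(O)$.
\end{lem}

\begin{pf}
Let $\omega\in\E^q(O)$. Let $C\subset O$ and $C'\subset X$ be finite unions of compact subsets of charts. It suffices to approximate $\omega$ on $C$ by forms in $\E^q(O')$, with $O'$ a neighborhood of $C\cup C'$. Repeating this along an exhaustion of $X$, with summable errors, then produces a global form. Using a partition of unity on $M$, we may work over a small neighborhood $U$ of a point $x$.

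Choose relatively compact open sets $W_0\subset W_1$ in $X_x$ with $C\cap X_x\subset W_0$, $\overline W_0\subset O$ and $C'\cap X_x\subset W_1$. Cover the image of $\overline W_1$ in $X_x/\bN_x$ by finitely many small, evenly covered balls $D$. For each $D$, let $I_a$ ($a=0,1$) be the finite set of sheets over $D$ that meet $W_a$. We take the balls so small that the sheets in $I_0$ are relatively compact in $O\cap X_x$. Apply Lemma \ref{model} to an open set containing all these sheets.

Fix $D$. By Lemma \ref{model}(i), each $y\in U$ defines an equivalence relation $\sim_y$ on $I_1$, and the sets $Z_{ij}=\{y:i\sim_yj\}$ are closed. Let $\mathcal M_a$ be the $C^\infty(U\times D)$-module of families $(\omega_i)_{i\in I_a}$ of forms on $U\times D$ such that $\omega_i-\omega_j$ is flat along $Z_{ij}\times D$. For small $U$, the form $\omega$ gives an element $(\omega_i)$ of $\mathcal M_0$.

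Given $y$, choose a bump function $\psi$ equal to $1$ near $y$, whose support misses $Z_{ij}$ whenever $i\not\sim_yj$. In each $\sim_y$-class that meets $I_0$, choose a representative $i\in I_0$ and put $\omega'_j=\psi\omega_i$ for all $j$ in the class. Put $\omega_j'=0$ on the other classes. Then $(\omega_j')\in\mathcal M_1$, and its restriction to $I_0$ has the same Taylor series as $(\omega_i)$ along $\{y\}\times D$. By the spectral theorem, $(\omega_i)$ is a limit of restrictions of elements of $\mathcal M_1$.

Patch these elements with a partition of unity on $X_x/\bN_x$ subordinate to the balls $D$. The resulting forms satisfy (\ref{star}) on $U\times W_1$ and approximate $\phi^*\omega$ on $U\times W_0$.
\end{pf}

\subsection{Primitives on one fiber}

Let $W\subset P_x$ be open and $T\subset N_x$. We call an ordinary differential form $\omega$ on $W$ {\it $T$-invariant} if $h^*\omega=\omega$ on $W\cap Wh^{-1}$ for all $h\in T$.

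\begin{lem}\label{fiber}
Let $q\geq1$, and suppose that $H^q(P_x/H)=0$ for all limit subgroups $H\subset N_x$. Let $W\subset P_x$ be open and relatively compact. There are a relatively compact open set $W'\supset W$, a finite set $S\subset N_x$, and continuous linear operators
\[ L_T:\Omega^q(W')\longrightarrow\Omega^{q-1}(W),\]
indexed by the clusters $T$ and taken from a finite list, such that:

(a) $L_T\omega$ is always $T$-invariant;

(b) for closed $\omega$, each seminorm of $dL_T\omega-\omega$ on $W$ is bounded by a sum of seminorms of the forms $h^*\omega-\omega$ on $W'\cap W'h^{-1}$, $h\in T\cap S$. The bounds are uniform in $T$ and $\omega$.
\end{lem}

\begin{pf}
Fix a cluster $T$, and let $H$ be the group it generates. Let $V\subset P_x/H$ be the interior of a compact submanifold with boundary, containing the image of $W$. The space $H_q(V;\R)$ is finite dimensional and maps to zero in $P_x/H$. So there is a larger set $V'$ of the same kind such that $H^q(V')\to H^q(V)$ is zero.

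The de Rham complex of a manifold with a finite good cover is homotopy equivalent, by continuous operators, to a finite dimensional \v{C}ech complex \cite[\S9]{BT}. Hence there are continuous operators $K$ such that
\[ \eta|_V=dK\eta+Kd\eta,\qquad\eta\in\Omega^q(V').\]

Choose $\chi\in C_c^\infty(P_x)$ with $\sum_{h\in H}h^*\chi=1$ over $V'$, and take $W'\supset W\cup\supp\chi$. Then $R\omega=\sum_{h\in H}h^*(\chi\omega)$ descends to $V'$. Let $L_T\omega$ be the pull-back of $KR\omega$ to $W$. Property (a) is clear. For closed $\omega$ we have $dL_T\omega-\omega=(R\omega-\omega)-KdR\omega$, and
\[ R\omega-\omega=\sum_hh^*\chi\cdot(h^*\omega-\omega),\qquad dR\omega=\sum_hh^*d\chi\wedge(h^*\omega-\omega).\]
We use these formulas on a relatively compact open set that contains $W$ and covers $V'$. Only finitely many $h\in H$ occur there. Write them as words in a finite subset $T_0\subset T$. After enlarging $W'$, each $h^*\omega-\omega$ becomes a signed sum of translates of the forms $t^*\omega-\omega$, $t\in T_0$. This gives (b) for $T$.

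The same operator works for any cluster that agrees with $T$ on $T_0$ and on the finite set $\{h:W\cap Wh^{-1}\neq\emptyset\}$. By Lemma \ref{clusters}(i), finitely many operators serve all clusters, and we can choose common $W'$ and $S$.
\end{pf}

\subsection{Local primitives}

\begin{lem}\label{local}
Assume the hypotheses of Theorem \ref{poincare}. For each compact $C\subset X$ there are a neighborhood $O$ of $C$ and a compact set $C'\supset O$ with the following property. If $O'\supset C'$ is open and $1\le q\le n$, then every closed $\omega\in\E^q(O')$ has a primitive in $\E^{q-1}(O)$.
\end{lem}

\begin{pf}
Fix $q$. Since $d$ is $C^\infty(M)$-linear, a finite partition of unity reduces us to working over a small neighborhood of a point $x\in M$.

Choose relatively compact open sets $W_0\subset P_x$ and $V$, the latter in the product of the other factors of $X_x$, with $C\cap X_x\subset W_0\times V$. Applying Lemma \ref{fiber} twice gives $W_0\subset W_1\subset W_2$ and operators
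\[ L^0_T:\Omega^q(W_1)\to\Omega^{q-1}(W_0),\qquad L^1_T:\Omega^q(W_2)\to\Omega^{q-1}(W_1).\]
Choose a finite set $S$ that serves for both families and contains all $h$ with $W_0\cap W_0h^{-1}\ne\emptyset$. Let $m$ be given by Lemma \ref{clusters}(ii).

Apply Lemma \ref{model} to a neighborhood of $\overline W_2\times\overline V$. Let $U$ be a ball around $x$ whose closure lies in the domain of the model, and include $\phi(\overline U\times\overline W_2\times\overline V)$ in $C'$. We can now regard $\omega$ as a family of closed forms on $W_2$, depending on $(y,v)\in U\times V$ and satisfying (\ref{star}). The operators act on $W_2$ and $W_1$ only, so they commute with derivatives in $(y,v)$.

Let $U_0\subset U$ be a much smaller ball around $x$, let $j_0$ be large, and put $\epsilon_j=2^{-j}$ and $s_j=\epsilon_j^{1/m}$. For $j\ge j_0$ choose a partition of unity $(\chi_Q)_{Q\in\Q_j}$ on $U_0$, of multiplicity bounded independently of $j$, with
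\[ \supp\chi_Q\subset B(y_Q,\epsilon_j),\qquad y_Q\in U_0,\qquad|\partial^a\chi_Q|\le c_a\epsilon_j^{-|a|}.\]
Lemma \ref{clusters}(ii) gives, for each $Q\in\Q_j$, two clusters $T^0_Q$ and $T^1_Q$ such that, for $h\in S$,
\begin{align}
\delta_h(y_Q)\le\epsilon_j\ &\Longrightarrow\ h\in T_Q^0\ \Longrightarrow\ \delta_h(y_Q)\le s_j,\label{T0}\\
\delta_h(y_Q)\le3s_j\ &\Longrightarrow\ h\in T_Q^1\ \Longrightarrow\ \delta_h(y_Q)\le(3s_j)^{1/m}.\label{T1}
\end{align}
Write $L_Q^0$ and $L_Q^1$ for the corresponding operators, and put $\omega_Q=dL^1_Q\omega$. This is a family of closed $T^1_Q$-invariant forms on $W_1$.

If $h\in T^1_Q\cap S$, then $\delta_h=O(\epsilon_j^{1/m^2})$ on $\supp\chi_Q$. By (\ref{star}), Taylor's formula and Lemma \ref{fiber}(b),
\begin{equation}\label{small}
\omega_Q-\omega=O(\epsilon_j^k)\quad\text{for all }k,\quad\text{over }\supp\chi_Q.
\end{equation}
This holds for all derivatives, uniformly in $Q$ and on compact subsets of $W_1\times V$.

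Suppose that $Q\in\Q_j$, $Q'\in\Q_{j+1}$ and $\chi_Q\chi_{Q'}\neq0$. Then $|y_Q-y_{Q'}|\le2s_j$, so (\ref{T0}) and (\ref{T1}) give $T^0_{Q'}\cap S\subset T^1_Q\cap T^1_{Q'}$. Thus $\omega_{Q'}-\omega_Q$ is closed and $(T^0_{Q'}\cap S)$-invariant. By Lemma \ref{fiber}(b),
\begin{equation}\label{exact}
dL^0_{Q'}(\omega_{Q'}-\omega_Q)=\omega_{Q'}-\omega_Q\quad\text{on }W_0 .
\end{equation}

On $U_0\times W_0\times V$ define
\[ u=\sum_{Q\in\Q_{j_0}}\chi_QL_Q^1\omega\ +\ \sum_{j\ge j_0}\ \sum_{Q\in\Q_j,\ Q'\in\Q_{j+1}}\chi_Q\chi_{Q'}\,L^0_{Q'}(\omega_{Q'}-\omega_Q).\]
The operators come from a finite list, and derivatives of the $\chi_Q$ cost only powers of $\epsilon_j$. So by (\ref{small}) the series converges with all derivatives. By (\ref{exact}), the differential of the partial sum up to $j$ telescopes to $\sum_{Q'\in\Q_{j+1}}\chi_{Q'}\omega_{Q'}$, which tends to $\omega$ by (\ref{small}). Hence $du=\omega$.

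It remains to check (\ref{star}) for $u$. This is a closed condition, so we can check it for each summand, and one factor at a time. For the factors other than $P$, it is inherited from $\omega$. For the factor $P$, let $h\in S$. Either $Z_h$ misses the support of the coefficient $\chi_Q$ or $\chi_Q\chi_{Q'}$, or else (\ref{T0}) and (\ref{T1}) put $h$ in the cluster of the outer operator. In the second case the summand is $h$-invariant by Lemma \ref{fiber}(a). So $u$ descends to a primitive in $\E^{q-1}(\phi(U_0\times W_0\times V))$.
\end{pf}

\subsection{Proofs of the two theorems}

\begin{pf}[Proof of Theorem \ref{poincare}]
The statement in degree $0$ holds because $X\to G^{(p)}$ is a surjective submersion with connected fibers.

Let $n\geq1$ and let $\omega$ be a closed $1$-form. Its restriction to a leaf over $y\in M$ is $N_y$-invariant. It is therefore exact, since $P_y/N_y$ is a limit fiber. Over an open subset of $M$ where $\pi:P\to M$ has a section, normalize the leafwise primitives to vanish on that section. The resulting function is smooth near the section. Smoothness spreads along the plaques of foliation charts, hence along the connected leaves. Now patch with a partition of unity on $M$.

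Let $2\le q\le n$. By Lemma \ref{local} there is an exhaustion $O_1\subset O_2\subset\cdots$ of $X$ such that closed forms of degree $q$ or $q-1$ in $\E^*(O_{j+1})$ have primitives in $\E^*(O_j)$. Given a global closed $q$-form $\omega$, choose primitives $u_j\in\E^{q-1}(O_j)$.

We modify them inductively. On $O_{j-1}$ we have $u_{j+1}-u_j=dc$ with $c\in\E^{q-2}(O_{j-1})$. Approximate $c$ by a global form $c'$, using Lemma \ref{dense}, and replace $u_{j+1}$ by $u_{j+1}-dc'$. This makes $u_{j+1}-u_j$ as small as we wish in any given seminorm on $O_{j-1}$. We can thus arrange that the $u_j$ converge with all derivatives on compact subsets of charts. The limit is a global primitive of $\omega$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{converse}]
Here $X=P$. Let $T$ be a cluster at $x$, defined by $(y_k,r_k)$, and let $H$ be the group it generates. Let $\eta$ be a closed $H$-invariant $q$-form on $P_x$, and let $\sigma$ be a smooth $q$-cycle in $P_x/H$. We show that $\int_\sigma\eta=0$.

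Lift $\sigma$ to a chain $\tilde\sigma$ in $P_x$. Since $T$ generates $H$, we can write $\partial\tilde\sigma=\sum_i(c_ih_i-c_i)$, a finite sum with $h_i\in T$. Put $\delta(y)=\max_i\delta_{h_i}(y)$. Let $\|\cdot\|_0$ be a $C^1$-norm on a compact neighborhood in $P$ of all these chains.

By hypothesis, $d$ maps global forms onto the closed forms of degrees $q$ and $q+1$. The open mapping theorem gives continuous seminorms $\|\cdot\|_1\ge\|\cdot\|_0$ and $\|\cdot\|_2$ such that, for global $q$-forms $\omega_0$ and $\omega$ with $\omega_0$ closed,
\begin{equation}\label{openmap}
\inf\{\|u\|_0:du=\omega_0\}\le\|\omega_0\|_1,\qquad\inf\{\|\omega_1\|_1:d\omega_1=d\omega\}\le\|d\omega\|_2 .
\end{equation}
We may take both to be multiples of a $C^l$-norm on a compact set $C\subset P$.

Apply Lemma \ref{model} to a set $W$ containing $C\cap P_x$ and the chains above. For $y$ near $x$ put $\ell_y(\omega)=\int_{\{y\}\times\tilde\sigma}\phi^*\omega$. By Stokes' theorem and (\ref{star}), there is a constant $A$ with
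\[ |\ell_y(\omega)|\le A\|\omega\|_0,\qquad|\ell_y(du)|\le A\,\delta(y)\|u\|_0 .\]
Write $\omega=\omega_1+du$ and use (\ref{openmap}). For $\delta(y)\le1$ we obtain
\begin{equation}\label{key}
|\ell_y(\omega)|\le2A\|d\omega\|_2+A\,\delta(y)\|\omega\|_1 .
\end{equation}
By Lemma \ref{dense}, this remains true for $\omega\in\E^q(O)$, for any open $O$ containing $C$ and $\phi(\{y\}\times W)$.

Choose $\psi$ with compact support in the open unit ball and $\psi(0)=1$. Consider the closed forms
\[ \omega_k=\psi\big((y-y_k)/r_k\big)\,\eta\quad\text{on }U\times W.\]
They satisfy (\ref{star}) for large $k$. Indeed, $\eta$ is invariant under $T$, and for the finitely many relevant $h\notin T$ the set $Z_h$ misses the support of the coefficient. Extended by zero, $\omega_k$ therefore lies in $\E^q(O)$ for a neighborhood $O$ of $C$ as above. Now (\ref{key}) gives
\[ \Big|\int_\sigma\eta\Big|=|\ell_{y_k}(\omega_k)|=O\big(\delta(y_k)\,r_k^{-l}\big).\]
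The right hand side tends to zero by the definition of a cluster.
\end{pf}

\section{A Van Est isomorphism}

\subsection{The theorem for proper actions}

For a $G$-space $P$ and a representation $E$ of $G$, let $H^*_G(\F(\pi);E)$ be the cohomology of the $G$-invariant foliated forms with values in $\pi^*E$.

\begin{st}\label{general}
Let $G$ be a Lie groupoid, not necessarily Hausdorff, with discrete null groups. Let $P$ be a proper $G$-space with connected fibers, on which the null groups act freely. For every representation $E$ there is a map, compatible with products,
\[ \Phi_P:H^*_d(G;E)\longrightarrow H^*_G(\F(\pi);E).\]
If the limit fibers of $P$ are homologically $n$-connected, then $\Phi_P$ is bijective in degrees $\le n$ and injective in degree $n+1$.
\end{st}

\begin{pf}
We use Crainic's double complex $C^{p,q}=C^q(\F(p);\pi^*E)$, with its product and its two multiplicative co-augmentations
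\[ C^*_d(G;E)\stackrel{\epsilon}{\longrightarrow}C^{*,*}\stackrel{\eta}{\longleftarrow}C^*_G(\F(\pi);E).\]
All of these are defined by pull-backs \cite[proof of Theorem 3]{Cr}, so they make sense for non-Hausdorff $G$ and $P$.

For fixed $q$, the complex $C^{*,q}$ computes the differentiable cohomology of $P\rtimes G$ with coefficients in $\Lambda^q\F(\pi)^*\otimes\pi^*E$. By Proposition \ref{average}, $\eta$ is a quasi-isomorphism. Put $\Phi_P=\eta^{-1}\epsilon$.

For fixed $p$, the complex $C^{p,*}$ is a direct summand of a finite sum of copies of $C^*(\F(p))$, because $E$ is a summand of a trivial bundle over $M$. By Theorem \ref{poincare}, its cohomology is $C^p_d(G;E)$ in degree $0$ and vanishes in degrees $1,\dots,n$. The spectral sequence of the double complex now shows that $\epsilon$ is bijective in degrees $\le n$ and injective in degree $n+1$.
\end{pf}

If $G$ and $P$ are Hausdorff, the null groups are trivial and this is \cite[Theorem 3]{Cr}.

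\subsection{Application: the map to algebroid cohomology}

Besides finite dimensional representations we consider the {\it regular representation} $\Reg$, whose sections are the smooth functions on $G$. By definition, $C^*_d(G;\Reg)$ is the complex of the action groupoid for left multiplication of $G$ on itself. The complex $C^*(\g;\Reg)=C^*(\F(\alpha))$ is that of its Lie algebroid, and $\Phi$ is its Van Est map.

This action groupoid consists of the pairs of arrows with a common source. Inserting the unit at that source contracts its complex onto $C^\infty(M)$. So, for $\alpha$-connected $G$, the map $\Phi$ with coefficients in $\Reg$ is always injective, and it is bijective in a degree $q\ge1$ exactly when $H^q(\F(\alpha))=0$.

\begin{st}\label{algebroid}
Let $G$ be an $\alpha$-connected Lie groupoid, not necessarily Hausdorff, with discrete null groups.

(i) If the limit fibers of $G$ are homologically $n$-connected, then
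\[ \Phi:H^p_d(G;E)\longrightarrow H^p(\g;E)\]
is bijective for $p\le n$ and injective for $p=n+1$. This holds for every finite dimensional representation $E$, and for $E=\Reg$.

(ii) If $\Phi$ is bijective in degrees $\le n+1$ for $E=\Reg$, then the limit fibers of $G$ are homologically $n$-connected.
\end{st}

\begin{pf}
Take $P=G$, with $\pi=\alpha$. The action is proper and free, and $C^*_G(\F(\alpha);E)=C^*(\g;E)$. The equality $\Phi_P=\Phi$ is proved in \cite[proof of Theorem 4]{Cr} by an explicit chain map $C^{*,*}\to C^*(\g;E)$ made of derivatives at the units; see also \cite[\S3]{LM}. That computation uses no separation property. So (i) follows from Theorem \ref{general}, and from Theorem \ref{poincare} when $E=\Reg$. Part (ii) is Theorem \ref{converse}.
\end{pf}

Together with Lemma \ref{null}(ii), this gives a criterion that applies to all $\alpha$-connected groupoids.

\begin{cor}\label{iff}
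For an $\alpha$-connected Lie groupoid $G$ the following are equivalent:

(i) The Van Est map $C^1_d(G)\to C^1(\g)$ is onto, and $\Phi$ is bijective in all degrees, for all finite dimensional representations and for $\Reg$.

(ii) The null groups are discrete, and all limit fibers have the real cohomology of a point.
\end{cor}

\begin{cor}\label{locfin}
Suppose that the null groups of $G$ are locally finite and the $\alpha$-fibers are homologically $n$-connected. Then $\Phi$ is bijective in degrees $\le n$ and injective in degree $n+1$.
\end{cor}

\begin{pf}
A closed torsion subgroup of a Lie group is discrete. For a locally finite group $H$, taking coinvariants is exact over $\R$. So the real homology of $\alpha^{-1}(x)/H$ is a quotient of that of $\alpha^{-1}(x)$.
\end{pf}

\begin{rmk}\label{low}\rm
The degree one argument in the proof of Theorem \ref{poincare} uses only that the form is exact on each leaf. So if the $\alpha$-fibers are homologically $1$-connected, then $\Phi$ is bijective in degrees $\le1$ and injective in degree $2$, with no condition on $N$ (compare \cite{WX}). The next section shows that nothing more holds in general, even for contractible fibers.
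\end{rmk}

\begin{rmk}\rm
The shift of one degree in Theorem \ref{algebroid}(ii) cannot be removed. Consider the Hausdorff groupoid defined by the submersion $\R^3\setminus\{0\}\to\R$, $(t,a,b)\mapsto t$; compare \cite[\S3.1]{Me}. The $\alpha$-fibers over $t=0$ have $H^1\neq0$. But the periods of a closed foliated $1$-form vanish there by continuity, so $H^1(\F(\alpha))=0$.
\end{rmk}

\section{Examples}

\subsection{Foliations with vanishing cycles}

Let $Y\subset Y'$ be connected aspherical manifolds, with $Y$ open in $Y'$. Foliate
\[ M=(Y\times\R)\cup(Y'\times(0,\infty))\]
by the levels of the last coordinate $t$, and let $G$ be the monodromy groupoid. Its $\alpha$-fibers are contractible.

Let $K$ be the kernel of $\pi_1(Y)\to\pi_1(Y')$. Over $t=0$, the elements of $K$ are limits of units, and the morphism from $G$ to the fundamental groupoid $\Pi(Y')$ shows that $N_x=K$. The other null groups are trivial. For $1\ne h\in K$ we have $Z_h=\{t\geq0\}$ near $x$. So the only limit fiber besides the $\alpha$-fibers is $\tilde Y/K$, which has the cohomology of the group $K$.

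\begin{exam}\rm
Let $Y'=\R^5$, and let $Y$ be a regular neighborhood of the presentation complex of Higman's group. This complex is aspherical and acyclic \cite{DV}. Then $G$ is not Hausdorff and has infinite null groups. By Theorem \ref{algebroid}, $\Phi$ is bijective in all degrees.
\end{exam}

\begin{exam}[failure of surjectivity in degree $k\ge2$]\rm
Let $Y'=\R^k$, and let $Y$ be a thin tubular neighborhood of a torus $T^{k-1}$ bounding a compact region $D$. Choose a $k$-form $\mu$ of integral $1$, with compact support in $D\setminus\overline Y$. Put $\omega=\mu/t$ for $t>0$ and $\omega=0$ for $t\le0$. This is a smooth $k$-cocycle of $\g$.

Suppose that its class is in the image of $\Phi$. The component of bidegree $(0,k)$ in the double complex then shows that the pull-back of $\omega$ to the $\alpha$-fibers has a smooth primitive $u$ on $G$. Fix $y_0\in Y$, and a lift to $\tilde Y$ of a fundamental cycle of the torus. Integrating $u$ over this chain in $\alpha^{-1}(y_0,t)$ gives a smooth function of $t\in\R$. By Stokes' theorem it equals $\pm1/t$ for $t>0$, which is impossible.
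\end{exam}

\begin{exam}[failure of injectivity in degree $k\ge3$]\rm
Let $Y'$ be the mapping torus of a reflection of $T^{k-1}$, and let $I=\Z^{k-1}\subset\pi_1(Y')$ be the group of the fiber. Let $\zeta$ be a bar cycle representing the fundamental class of $I$. This class is conjugate to its negative, so it vanishes in the real homology of $\pi_1(Y')$. Choose open regular neighborhoods $Y\Subset Y^+$ of a wedge of circles representing a basis of $I$.

The image of $\Pi(Y^+)$ in $\Pi(Y')$ is a transitive groupoid with isotropy $I$, open and closed among the arrows with ends in $Y^+$. By Morita invariance \cite[Theorem 1]{Cr}, it carries a smooth $(k-1)$-cocycle with value $1$ on $\zeta$. Cutting it off, we get a cochain $b$ on $\Pi(Y')$ such that $b(\zeta)=1$ and $db$ vanishes on strings coming from $\Pi(Y)$. Hence
\[ c=db/t\quad(t>0),\qquad c=0\quad(t\le0)\]
is a smooth $k$-cocycle on $G$.

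Suppose that $c=da$. For $t>0$, the cochain $a_t-b/t$ is a cocycle on $\Pi(Y')$, so $a_t(\zeta)=1/t$. But the entries of $\zeta$ lift to $\pi_1(Y)$, so $a_t(\zeta)$ extends smoothly across $t=0$. Hence $[c]\neq0$.

On the other hand, the $(k-1)$-form $\Phi(b)$ is closed on $Y$. Since $k-1\ge2$, it equals $d\gamma$ there. Choose a smooth function $\rho$ on $Y'\times(0,\infty)$, supported in $Y\times(0,\infty)$, that equals $1$ on each compact subset of $Y$ once $t$ is small. Then $(\Phi(b)-d(\rho\gamma))/t$, extended by zero, is a smooth primitive of $\Phi(c)$. So $\Phi[c]=0$.
\end{exam}

\subsection{Dependence on the smooth structure}

Definition \ref{deflimit} involves orders of contact between the sets $Z_h$. We now show that no purely topological condition can replace it.

We first construct some groups. Let $\sigma$ be the standard symplectic form on $\Z^4=\Z^2\oplus\Z^2$. Let $\Lambda=\Z^4\times\Z$, with product $(v,a)(v',a')=(v+v',a+a'+\sigma(v,v'))$. Let $A$ be the semidirect product of $\Lambda$ with the finite group generated by the sign changes of the two planes and their interchange. Let $B$ be the quotient of $A\times A$ that identifies the two central copies of $\Z$.

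By Nomizu's theorem \cite{No}, after taking invariants of the finite groups, the real cohomologies of $A$ and $B$ are those of
\[ \R[\sigma]/(\sigma^3)\otimes{\textstyle\bigwedge}(e),\ \ de=\sigma,\qquad\text{and}\qquad\R[\sigma_1,\sigma_2]/(\sigma_1^3,\sigma_2^3)\otimes{\textstyle\bigwedge}(e),\ \ de=\sigma_1+\sigma_2 .\]
Here $\deg e=1$ and the other generators have degree $2$. So $A$ has the cohomology of $S^5$, while $H^1(B)=H^3(B)=0$ and $H^2(B)=\R$.

The involution $(v_1,v_2,v_3,v_4,a)\mapsto(v_1,-v_2,v_3,-v_4,-a)$ of $\Lambda$ extends to $A$ and to $B$, and acts by $-1$ on $H^2(B)$. Let $\Gamma=B\rtimes\Z/2$. Let $K_1,K_2\subset\Gamma$ be the two copies of $A$, and put $K_3=\Gamma$. The $K_i$ are normal in $\Gamma$ and have no real cohomology in degrees $1,2,3$. The subgroups $K_1$ and $K_2$ generate $B$.

\begin{exam}\rm
Choose a manifold $Y$ with fundamental group $\Gamma$ and $4$-connected universal cover $\tilde Y$. For each subgroup $H\subset\Gamma$, the cohomologies of $\tilde Y/H$ and $H$ agree in degrees $\le3$. Let $U_1,U_2,U_3\subset\R^2$ be open sets whose closures meet pairwise exactly in the origin. Let $G$ be the Lie groupoid over $Y\times\R^2$ obtained from $\Pi(Y)\times\R^2$ by dividing out $K_i$ over $U_i$.

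The null group is $\Gamma$ over the origin, $K_i$ over $\partial U_i\setminus\{0\}$, and trivial elsewhere. For $1\ne h\in\Gamma$, the set $Z_h$ is locally the union of the sets $Y\times\overline U_i$ with $h\in K_i$.

First let the $U_i$ be straight sectors. A sequence at distance $O(r_k^m)$, for all $m$, from two of them is equally close to the origin, and hence to the third. So the limit fibers are $\tilde Y$ and the $\tilde Y/K_i$, all homologically $3$-connected. By Theorem \ref{algebroid}(i), $\Phi$ is bijective in degrees $\le3$, for all finite dimensional coefficients and for $\Reg$.

Now move the sectors by a homeomorphism of the plane, so that $U_1$ and $U_2$ are both infinitely tangent at the origin to a ray, while $U_3$ remains a straight sector away from that ray. The new Lie groupoid is isomorphic to $G$ as a topological groupoid. Take points $y_k\to0$ on the ray and $r_k=|y_k|^2$. They show that $K_1\cup K_2$ is a cluster. Thus $\tilde Y/B$ is a limit fiber, and it has $H^2\neq0$. By Theorem \ref{converse}, the Van Est map of the new groupoid, with coefficients in $\Reg$, fails to be surjective in degree $2$ or in degree $3$.
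\end{exam}

\end{document}
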